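\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\TG}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\angb}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Generic residual representations for covers of $\TG_2$]{\textsc{Generic residual representations for covering groups of $\TG_2$}}
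\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F30, 22E55}
\keywords{Covering groups, theta representations, Whittaker coefficients, residual spectrum, Fourier--Jacobi coefficients}

\begin{abstract}
For the $n$-fold cover of the split group $\TG_2$ over a number field, the unramified local theta representation is generic exactly when $n\ge 7$ and $n\ne 9$. We study the corresponding global question. We prove that the automorphic theta representation has a nonzero Whittaker coefficient for all such $n$, with the possible exception of $n=7,8,10,12$. More generally, for $n\ge 11$ and $n\neq 12$, every irreducible square-integrable genuine automorphic representation with a nonzero constant term along the Heisenberg parabolic subgroup is globally generic. This includes the whole residual spectrum supported on the Borel subgroup. In the four remaining degrees we prove the same for all such representations that are not nearly equivalent to the theta representation.
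\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $F$ be a number field containing the group $\mu_n$ of all $n$-th roots of unity, and let $\A$ be its ring of adeles. Let $G$ be a split reductive group over $F$, and let $\wt{G}(\A)$ be an $n$-fold cover of $G(\A)$ in the sense of Brylinski and Deligne \cite{BD}. The theta representation $\Theta$ of $\wt{G}(\A)$ is spanned by the iterated residues of the Borel Eisenstein series. It goes back to Kubota \cite{Kub} in rank one, and to Kazhdan and Patterson \cite{KP} for $\GL_r$. For $n=1$ it is one-dimensional, but it grows with $n$, and for large $n$ its local components have Whittaker models. A basic problem is to decide whether $\Theta$ is then \emph{globally} generic, that is, whether the Whittaker coefficients of the theta functions are not all zero.

The local side of this problem is well understood at almost all places. Gao \cite{Ga1} bounded the dimension of the space of Whittaker functionals of an unramified theta representation in terms of free Weyl orbits. For $\TG_2$ his bounds coincide, and the dimension is positive if and only if $n\ge 7$ and $n\ne 9$. Gao and Tsai \cite{GT} conjectured a formula for the wavefront set of a local theta representation, and the geometric wavefront set was determined by Karasiewicz, Okada and Wang \cite{KOW} in large residue characteristic. As is pointed out in \cite{KOW}, this gives an upper bound for the global wavefront set. It does not give a lower bound.

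Much less is known on the global side. For covers of $\GL_r$ the Fourier expansion along the mirabolic subgroup is available, and the problem is solved in \cite{KP} and \cite{Cai}. For odd degree covers of symplectic groups, global genericity in the expected range is part of \cite[Conjecture 1]{FG}. For $\TG_2$, the cubic theta representation is minimal and has been studied in depth (cf. \cite{Sa1}, \cite{GRS1}). However, we are not aware of any degree in which the theta representation of $\TG_2$ was known to be globally generic.

There are two difficulties. First, Whittaker functionals on covering groups are not unique. The Whittaker coefficients of the Eisenstein series are therefore multiple Dirichlet series without an Euler product, and one has to show that these have a pole outside their region of absolute convergence. Second, the method of raising nilpotent orbits (cf. \cite{JLS}, \cite{GLT}) needs a copy of $\SL_2$ in the stabilizer of the orbit to be raised. The subregular orbit $\TG_2(a_1)$ is distinguished, so that method stops one step short of the regular orbit.

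In this paper we solve the problem for $\TG_2$ in all but four degrees. The argument uses very little about $\Theta$, and it applies to a large part of the residual spectrum.

\subsection{Main results}
From now on $G$ is the split group of type $\TG_2$ and $n\ge 4$. The cover $\wt{G}(\A)$ is the one attached to the quadratic form with value $1$ on the short coroots. Our first result is a local-global principle for $\Theta$.

\begin{thm} \label{T:MT1}
Suppose that $n\notin\set{7,8,10,12}$. Then $\Theta$ is globally generic if and only if its unramified local components are generic. That is, $\Theta$ is globally generic for $n=11$ and for all $n\ge 13$, and it is not for $n=4,5,6,9$.
\end{thm}

The nonvanishing in Theorem \ref{T:MT1} says that some Whittaker coefficient of the Borel Eisenstein series has a nonzero iterated residue at the exceptional point. It is a special case of the following theorem. Let $P$ be the Heisenberg parabolic subgroup, whose Levi subgroup contains the short simple root.

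\begin{thm} \label{T:MT2}
Suppose that $n\ge 7$ and $n\ne 9$. Let $\pi$ be an irreducible square-integrable genuine automorphic representation of $\wt{G}(\A)$ whose constant term along $P$ is nonzero. If $n\in\set{7,8,10,12}$, assume further that $\pi_v\not\simeq\Theta_v$ for infinitely many places $v$. Then $\pi$ is globally generic.
\end{thm}

The condition on the constant term holds for every residual representation whose cuspidal support lies on the Borel subgroup or on $P$. This is in sharp contrast with the linear group $\GL_r$, where no residual representation is generic.

Two cases are left open. We do not decide whether $\Theta$ itself is globally generic for $n=7,8,10,12$; Remark \ref{R:four} explains where the argument stops. Nor do we treat residual representations whose cuspidal support lies on the other maximal parabolic subgroup.

Both theorems rest on a criterion in terms of exponents. Put
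\begin{equation} \label{E:nstar}
n^*=\begin{cases}
2n & \text{ if $n$ is odd},\\
n & \text{ if } n\equiv 0 \bmod 4,\\
n/2 & \text{ if } n\equiv 2 \bmod 4.
\end{cases}
\end{equation}
For an automorphic form $\varphi$, let $\varphi_P$ be its constant term along $P$, and let $\Exp(\varphi)$ be the set of exponents of $\varphi_P$, normalized as in Definition \ref{D:exp}.

\begin{thm} \label{T:MT3}
Let $\varphi$ be a genuine automorphic form on $\wt{G}(\A)$ with $\varphi_P\ne 0$. Suppose that
$$0<\re(\nu)<\frac12-\frac{1}{n^*} \quad\text{ for all } \nu\in\Exp(\varphi).$$
Then the Whittaker coefficient of $\varphi$ is not identically zero.
\end{thm}

We describe the proof and the plan of the paper. After fixing notation in \S 2, we bound the exponents of square-integrable forms in \S 3, by estimating the norm of a single Hecke operator. In \S 4 we show that an automorphic function on a cover of $\SL_2$ cannot have a nonzero constant term with all exponents in a certain strip. In \S 5 we attach to $\varphi$ a Fourier--Jacobi coefficient on the $n^*$-fold cover of $\SL_2$. If the Whittaker coefficient of $\varphi$ vanishes, then the constant term of this function is nonzero and its exponents are among the numbers $1/2-\nu$. These lie in the forbidden strip. The proofs are completed in \S 6.

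The Fourier--Jacobi coefficient and its unfolding are those of Ginzburg's integral \cite{Gin} for the standard $L$-function of a generic cusp form on $\TG_2$. Friedberg and Ginzburg \cite{FG} compute exponents of Fourier--Jacobi coefficients of theta functions on covers of symplectic groups in a similar way, in order to construct a descent. Section 4 is a form of the Maass--Selberg relation, used for functions of moderate growth as in \cite{Za}. What is new here is the use of these tools to force the nonvanishing of Whittaker coefficients.

\section{The set-up}

\subsection{The group $\wt{G}$} \label{S:SF}
Let $B=TU$ be a Borel subgroup of $G$, with short simple root $\alpha$ and long simple root $\beta$. Thus $\angb{\alpha}{\beta^\vee}=-1$ and $\angb{\beta}{\alpha^\vee}=-3$. Let $\gamma=3\alpha+2\beta$ be the highest root, and let $\rho$ be half the sum of the positive roots. One has
$$\gamma^\vee=\alpha^\vee+2\beta^\vee,\qquad \angb{\alpha}{\gamma^\vee}=0,\qquad \angb{\beta}{\gamma^\vee}=1,\qquad \angb{\rho}{\gamma^\vee}=3.$$
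Fix a Chevalley system $e_\delta:\mathbf{G}_a\to U_\delta$. The parabolic subgroup $P=MN$ has $U_{\pm\alpha}\subset M$. We write $V$ for the unipotent radical of the other standard maximal parabolic subgroup, so that
$$N=U_\beta U_{\alpha+\beta}U_{2\alpha+\beta}U_{3\alpha+\beta}U_{\gamma},\qquad V=U_\alpha U_{\alpha+\beta}U_{2\alpha+\beta}U_{3\alpha+\beta}U_{\gamma}.$$
Since $G$ is adjoint, $(\alpha,\beta):T(F)\to (F^\times)^2$ is bijective.

Let $Q$ be the Weyl-invariant quadratic form with $Q(\beta^\vee)=1$ and $Q(\alpha^\vee)=3$, and put $n_\delta=n/\gcd(n,Q(\delta^\vee))$. For a subgroup of $G(\A)$, a bar denotes its preimage in $\wt{G}(\A)$. We use the following facts (cf. \cite{BD}, \cite{GG}).
\begin{itemize}
\item The cover splits over $G(F)$. It splits canonically over unipotent subgroups, compatibly with conjugation and with the splitting over $G(F)$. We do not distinguish these groups from their lifts.
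\item As $n\ge 4$, the field $F$ is totally complex, and the cover splits uniquely over $G(F_\infty)$. It also splits over $K_v=G(O_v)$ for finite $v\nmid n$.
\item The element $\delta^\vee(x)$ has a natural lift $\wt{h}_\delta(x)$, which lies in the group generated by $U_\delta$ and $U_{-\delta}$. In terms of the Hilbert symbol,
\begin{equation} \label{E:St}
\wt{h}_\delta(x)\,\wt{h}_\delta(y)=(x,y)_n^{Q(\delta^\vee)}\,\wt{h}_\delta(xy).
\end{equation}
The commutator of $\wt{h}_\delta(x)$ and $\wt{h}_{\delta'}(y)$ is also a power of $(x,y)_n$.
\end{itemize}
It follows that $x\mapsto \wt{h}_\gamma(x^n)$ is a homomorphism from $\A^\times$ to the center of $\wt{M}(\A)$, which takes $F^\times$ into $M(F)$.

\subsection{Conventions and notations}
We fix an embedding $\iota:\mu_n\hookrightarrow\C^\times$. A function is \emph{genuine} if $\mu_n$ acts on it by $\iota$. Automorphic forms on covering groups are understood as in \cite{MW}.

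We fix a nontrivial character $\psi$ of $F\backslash\A$. For a unipotent group $R$ we give $[R]=R(F)\backslash R(\A)$ volume one. For $u\in U(\A)$ and a simple root $\delta$, we write $u_\delta$ for the $\delta$-coordinate of $u$.

A real number $a>0$ is identified with the idele whose components are $a^{1/[F:\Q]}$ at the archimedean places and $1$ elsewhere. Its idelic norm is $a$, and $\wt{h}_\delta(a)$ lies in the lift of $G(F_\infty)$.

\subsection{Whittaker coefficients and exponents}
Let $\varphi$ be a genuine automorphic form. For $m\in F$ put
$$W_m(g)=\int_{[U]}\varphi(ug)\,\psi^{-1}(u_\alpha+mu_\beta)\,du .$$
The Whittaker coefficient of $\varphi$ is $W_1$, and a representation is \emph{globally generic} if $W_1\ne0$ for one of its vectors. For $m\ne 0$ the function $W_m$ is a left translate of $W_1$ by an element of $T(F)$. The degenerate coefficient is
\begin{equation} \label{E:W0}
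W_0(g)=\int_{F\backslash\A}\varphi_P(e_\alpha(r)g)\,\psi^{-1}(r)\,dr, \quad\text{ where } \varphi_P(g)=\int_{[N]}\varphi(ug)\,du.
\end{equation}

\begin{lm} \label{L:W0}
If $\varphi_P\ne0$, then $W_0\ne 0$.
\end{lm}
\begin{proof}
Suppose that $W_0=0$. Translating by $T(F)$, we see that all nonconstant Fourier coefficients of $\varphi_P$ along $U_\alpha$ vanish. Hence $\varphi_P$ is left invariant under $U_\alpha(\A)$. It is left invariant under $M(F)$, and therefore also under $U_{-\alpha}(\A)$. By (\ref{E:St}), it is then invariant under $(x,y)_n^3$ for all $x,y$. As $n\nmid 3$ and $\varphi_P$ is genuine, $\varphi_P=0$.
\end{proof}

By \cite[\S I.3]{MW} there is a finite expansion
\begin{equation} \label{E:exp}
\varphi_P(\wt{h}_\gamma(a)g)=\sum_{\nu\in\C}\sum_{k\ge0} a^{3-\nu}(\log a)^k\,\varphi_{\nu,k}(g),\qquad a>0.
\end{equation}

\begin{dfn} \label{D:exp}
The set $\Exp(\varphi)$ consists of those $\nu$ for which some $\varphi_{\nu,k}$ is nonzero.
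\end{dfn}

The factor $a^3$ in (\ref{E:exp}) is $\delta_P^{1/2}(\gamma^\vee(a))$.

\subsection{The theta representation} \label{S:Theta}
Let $\chi$ be a unitary genuine automorphic character of the center of $\wt{T}(\A)$, and let $E(\phi,\lambda)$ be the Borel Eisenstein series attached to a section $\phi$ of the normalized induced representation $I(\chi,\lambda)$. Its constant term along $B$ is $\sum_w M(w,\lambda)\phi$. Suppose that $\phi$ is the standard spherical vector outside a sufficiently large finite set $S$ of places. By the Gindikin--Karpelevich formula for covers \cite{Ga2}, $M(w,\lambda)$ acts on $\phi$ as
\begin{equation} \label{E:GK}
\prod_{\delta>0,\ w\delta<0}\frac{L^S(n_\delta\angb{\lambda}{\delta^\vee},\chi_\delta)}{L^S(1+n_\delta\angb{\lambda}{\delta^\vee},\chi_\delta)}\cdot\bigotimes_{v\in S}M_v(w,\lambda).
\end{equation}
Here $\chi_\delta(x)=\chi(\wt{h}_\delta(x^{n_\delta}))$ is a unitary Hecke character, and $M_v(w,\lambda)$ is the local intertwining operator. The same formula holds for covers of $\SL_2$.

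There is a unique $\chi$ with $\chi_\alpha=\chi_\beta=1$ (cf. \cite{GG}). For this $\chi$, let $\lambda_0$ be given by $\angb{\lambda_0}{\alpha^\vee}=1/n_\alpha$ and $\angb{\lambda_0}{\beta^\vee}=1/n$. The theta representation $\Theta$ is the space of values at $\lambda_0$ of
$$(n_\alpha\angb{\lambda}{\alpha^\vee}-1)\,(n\angb{\lambda}{\beta^\vee}-1)\,E(\phi,\lambda).$$
For a positive root $\delta$ which is not simple, $n_\delta\angb{\lambda_0}{\delta^\vee}$ is an integer greater than one. By (\ref{E:GK}), only the longest Weyl element $w_0=-1$ contributes to the constant term of the residue, and its contribution is nonzero.

Consequently $\Theta$ has nonzero constant term along $B$, with the single exponent $-\lambda_0$. It is square-integrable by Langlands' criterion \cite[I.4.11]{MW}. Moreover $\Theta\simeq\bigotimes_v\Theta_v$, where $\Theta_v$ is the image of $M_v(w_0,\lambda_0)$. This image is the Langlands quotient (cf. \cite{BJ}), and at almost all places it is the theta representation of \cite{Ga1}. Every nonzero $\varphi\in\Theta$ has $\Exp(\varphi)=\set{\nu_0}$, where
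\begin{equation} \label{E:nu0}
\nu_0=\angb{\lambda_0}{\gamma^\vee}=\frac{1}{n_\alpha}+\frac2n=\begin{cases}3/n&\text{ if }3\nmid n,\\ 5/n&\text{ if }3\mid n.\end{cases}
\end{equation}

\section{Bounds for $\Exp(\varphi)$}

In this section we show that $\Theta$ has the largest possible exponent among square-integrable representations.

\subsection{The Iwahori--Hecke algebra}
Let $v\nmid n$ be a finite place, with uniformizer $\varpi$ and residue field of order $q$. Let $I\subset K_v$ be the Iwahori subgroup attached to $B$, with volume one. Let $\mca{H}$ be the Iwahori--Hecke algebra acting on the $I$-fixed vectors of genuine representations of $\wt{G}(F_v)$.

Let $W'$ be the group generated by the reflections in the affine roots $\delta+k$ with $n_\delta\mid k$. It is an affine Weyl group of type $\TG_2$. Write $\ell'$ for its length function, and $\ell$ for the length function of the affine Weyl group of $G$. The algebra $\mca{H}$ has a basis $\set{T_w}_{w\in W'}$, where $T_w$ is supported on the double coset of $w$ and has absolute value one there.

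We use the Iwahori--Matsumoto presentation of $\mca{H}$ in the form recalled in \cite[\S 2]{KOW}; see also \cite{Sa2} and \cite{GGK}. It states that the $T_w$ can be normalized so that the elements
$$t_w=q^{(\ell'(w)-\ell(w))/2}\,T_w$$
satisfy the following relations:
\begin{itemize}
\item $t_wt_{w'}=t_{ww'}$ whenever $\ell'(ww')=\ell'(w)+\ell'(w')$;
\item $(t_s-q)(t_s+1)=0$ for each of the three simple reflections $s$ of $W'$.
\end{itemize}
The character of $\mca{H}$ with $t_s\mapsto q$ for all $s$ is called the index character.

Put $z=\wt{h}_\gamma(\varpi^n)$, and let $\mca{T}$ be the Hecke operator of its double coset. Since $I$ has an Iwahori decomposition, for an $I$-fixed vector $\xi$ one has
\begin{equation} \label{E:T}
\mca{T}\xi=\sum_{u\in N(O_v)/zN(O_v)z^{-1}}uz\cdot\xi .
\end{equation}
This sum has $q^{6n}$ terms.

\begin{lm} \label{L:norm}
Let $\mca{V}$ be a finite-dimensional $\mca{H}$-stable space of $I$-fixed vectors in a unitary genuine representation of $\wt{G}(F_v)$. Then the spectral radius of $\mca{T}$ on $\mca{V}$ is at most $q^{n(3+\nu_0)}$. If equality holds, then $\mca{V}$ contains the index character.
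\end{lm}
\begin{proof}
Let $y\in W'$ be the translation given by $z$. Then $\ell(y)=6n$, and
$$\ell'(y)=\sum_{\delta>0}\frac{\angb{\delta}{n\gamma^\vee}}{n_\delta}=4+\frac{2n}{n_\alpha}=2n\nu_0 .$$
Up to a scalar of absolute value one, $\mca{T}$ is therefore equal to $q^{3n-n\nu_0}\,t_y$.

The adjoint of $t_s$ is supported on the same double coset as $t_s$, so it is a multiple of $t_s$. Thus $t_s$ is a normal operator with eigenvalues in $\set{q,-1}$. In particular $\|t_s\xi\|\le q\|\xi\|$, with equality only if $t_s\xi=q\xi$. Write $t_y=t_{s_1}\cdots t_{s_k}$ with $k=2n\nu_0$. Then $\|t_y\|\le q^{k}$, which gives the bound.

If equality holds, there is $\xi\neq0$ with $\|t_y\xi\|=q^k\|\xi\|$. We obtain in turn $t_{s_k}\xi=q\xi$, \dots, $t_{s_1}\xi=q\xi$. As $y$ has infinite order, all three simple reflections occur among the $s_i$. Hence $\xi$ spans the index character.
\end{proof}

\subsection{The bound}

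\begin{prop} \label{P:bound}
Let $\varphi$ be a vector in an irreducible square-integrable genuine automorphic representation $\pi$, and let $\nu\in\Exp(\varphi)$. Then
$$0<\re(\nu)\le\nu_0 .$$
If $\re(\nu)=\nu_0$, then $\pi_v\simeq\Theta_v$ for almost all $v$.
\end{prop}
\begin{proof}
The component of $\varphi_P$ with exponent $\nu$ has a nonzero cuspidal component along $P$ or along $B$. Hence $-\nu$ is the value on $\gamma^\vee$ of a cuspidal exponent of $\varphi$. Langlands' criterion \cite[I.4.11]{MW} gives $\re(\nu)>0$.

Let $v\nmid n$ be any finite place at which $\varphi$ is $K_v$-invariant. The space $\mca{V}=\mca{H}\varphi$ is finite-dimensional, and it is a sum of copies of $\pi_v^I$. Let $\nu_1$ be any real number such that $q^{n(3+\nu_1)}$ exceeds the spectral radius of $\mca{T}$ on $\mca{V}$. We claim that $\re(\nu)\le\nu_1$.

Let $g\in\wt{G}(\A)$ have its $v$-component in $\wt{M}(F_v)$. Then $g$ normalizes $N(F_v)$ and commutes with $z$. By (\ref{E:T}), $(\mca{T}\xi)_P(g)=q^{6n}\xi_P(zg)$ for $\xi\in\mca{V}$, and so
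$$\varphi_P(z^kg)=q^{-6nk}\,(\mca{T}^k\varphi)_P(g)\quad\text{ for } k\ge 0.$$
There is a compact set $\Omega\subset\A^\times$ such that every $a\in(0,1]$ lies in $F^\times\varpi^k\Omega$ for some $k\ge0$ with $q^{-k}\asymp a$. The functionals $\xi\mapsto\xi_P(\wt{h}_\gamma(c^n)g)$, for $c\in\Omega$, are uniformly bounded on $\mca{V}$. Therefore
$$\varphi_P(\wt{h}_\gamma(a^n)g)\ll_g q^{-6nk}\,q^{nk(3+\nu_1)}\ll (a^n)^{3-\nu_1}\qquad\text{ for } 0<a\le1 .$$
By the Iwasawa decomposition at $v$, this estimate holds for every $g\in\wt{G}(\A)$. Comparing it with (\ref{E:exp}) as $a\to0$ proves the claim.

Lemma \ref{L:norm} now gives $\re(\nu)\le\nu_0$. It also shows that if $\re(\nu)=\nu_0$, then the irreducible module $\pi_v^I$ is the index character, for almost all $v$. This applies in particular to $\Theta$. An irreducible representation with nonzero $I$-fixed vectors is determined by its $\mca{H}$-module, so $\pi_v\simeq\Theta_v$ for almost all $v$.
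\end{proof}

\section{Constant terms on covers of $\SL_2$}

In this section $d\ge3$ is an integer with $\mu_d\subset F$, and $\wt{H}(\A)$ is the $d$-fold cover of $H=\SL_2$ with Steinberg symbol $(x,y)_d$. Genuine functions are defined by an arbitrary embedding of $\mu_d$ in $\C^\times$. We write $B_H=T_HU_H$ for the standard Borel subgroup, $\wt{h}(x)$ for the natural lift of $\mathrm{diag}(x,x^{-1})$, and $f_{U_H}$ for the constant term of a function $f$.

Let $\chi$ be a unitary automorphic character of the center of $\wt{T}_H(\A)$, which is genuine or the complex conjugate of a genuine one. Let $\phi$ be a $K$-finite section induced from $\chi$. Its flat extension $\phi_\lambda$, for $\lambda\in\C$, satisfies $\phi_\lambda(\wt{h}(a)h)=a^{1+\lambda}\phi_\lambda(h)$. Let $E(\phi,\lambda)$ be the Eisenstein series. Its constant term is $\phi_\lambda+M(\lambda)\phi_\lambda$.

\subsection{A strip without poles}

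\begin{lm} \label{L:hol}
The functions $M(\lambda)\phi_\lambda$ and $E(\phi,\lambda)$ are holomorphic in the strip
$$-\tfrac12<\re(\lambda)<-\tfrac1d .$$
\end{lm}
\begin{proof}
The singularities of an Eisenstein series are those of its constant term \cite[\S IV.1]{MW}, so it suffices to consider $M(\lambda)$. By (\ref{E:GK}), it acts on $\phi_\lambda$ as
$$\frac{L(x,\eta)}{L(1+x,\eta)}\cdot\prod_{v\in S}\frac{L_v(1+x,\eta)}{L_v(x,\eta)}\cdot\bigotimes_{v\in S}M_v(\lambda),\qquad x=d\lambda .$$
Here $\eta$ is a unitary Hecke character and $L$ is the completed $L$-function. In the strip we have $\re(x)<-1$. We examine the three factors.

The zeros and poles of the completed $L$-function have real part in $[0,1]$. Hence the first factor is holomorphic.

At a complex place, $L_v(1+x,\eta)/L_v(x,\eta)$ is a linear polynomial in $x$. At a finite place, its poles lie on the line $\re(x)=-1$. Hence the second factor is holomorphic.

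At a finite place, $M_v(\lambda)\phi_{v,\lambda}$ is an integral over $F_v$. The part over a large compact set is entire in $\lambda$. The rest is a geometric series whose ratio has absolute value $q_v^{-d\,\re(\lambda)}$, because $\wt{h}(\varpi_v^d)$ is central in $\wt{T}_H(F_v)$ and $\chi_v$ is unitary. Thus all poles have real part $0$. At a complex place the cover splits, and $M_v(\lambda)$ is the usual intertwining operator for $\SL_2(\C)$. Its poles have real part in $\frac12\Z$. Hence the third factor is holomorphic as well.
\end{proof}

\subsection{Excluded exponents}

\begin{prop} \label{P:SL2}
Let $f$ be a continuous genuine function of moderate growth on $H(F)\backslash\wt{H}(\A)$. Suppose that there is a finite expansion
$$f_{U_H}(\wt{h}(a)h)=\sum_{s}\sum_{k\ge0}a^{1+s}(\log a)^k f_{s,k}(h),\qquad a>0,$$
in which $1/d<\re(s)<1/2$ for every $s$. Then $f_{U_H}=0$.
\end{prop}
\begin{proof}
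Let $\phi$ be as above, with $\overline{\chi}$ genuine, so that $f\cdot E(\phi,\lambda)$ descends to $H(F)\backslash H(\A)$. Let $\mathrm{ht}$ be the usual height function, with $\mathrm{ht}(\wt{h}(a)h)=a\cdot\mathrm{ht}(h)$. For large $X$, the truncated series $\Lambda^XE(\phi,\lambda)$ is rapidly decreasing, locally uniformly in $\lambda$ away from the poles. Therefore
$$J(\lambda)=\int_{H(F)\backslash H(\A)}f(h)\,\Lambda^XE(\phi,\lambda)(h)\,dh$$
is meromorphic, and it is holomorphic in the strip of Lemma \ref{L:hol}.

For $\re(\lambda)\gg0$, the truncated series is the sum over $B_H(F)\backslash H(F)$ of the translates of
$$\mathbf{1}_{\mathrm{ht}\le X}\cdot\phi_\lambda-\mathbf{1}_{\mathrm{ht}>X}\cdot M(\lambda)\phi_\lambda .$$
Since $f$ has moderate growth, we may unfold, and we obtain
\begin{equation} \label{E:MS}
J(\lambda)=\sum_{s,k}\angb{f_{s,k}}{\phi}\int_0^Xa^{s+\lambda}(\log a)^k\,\frac{da}{a}
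-\sum_{s,k}\angb{f_{s,k}}{M(\lambda)\phi_\lambda}\int_X^\infty a^{s-\lambda}(\log a)^k\,\frac{da}{a}.
\end{equation}
Here $\angb{-}{-}$ denotes the integral of the product over the compact space
$$\mca{C}=U_H(\A)T_H(F)\backslash\set{h\in H(\A):\mathrm{ht}(h)=1}.$$

The integrals in the second sum continue meromorphically, with a pole only at $\lambda=s$. As $\re(s)>0$, Lemma \ref{L:hol} shows that the second sum is holomorphic in the strip. Hence so is the first sum.

The integral in the first sum is the $k$-th derivative of $X^{s+\lambda}/(s+\lambda)$ with respect to $\lambda$. Its principal part is $(-1)^kk!\,(s+\lambda)^{-k-1}$, and the point $\lambda=-s$ lies in the strip. It follows that $\angb{f_{s,k}}{\phi}=0$ for all $s$ and $k$.

As $\chi$ varies, the sections $\phi$ span a dense subspace of the square-integrable functions on the cover of $\mca{C}$ with the opposite central behavior to $f$. Thus every $f_{s,k}$ vanishes at height one, and $f_{U_H}=0$.
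\end{proof}

\section{A Fourier--Jacobi coefficient}

Throughout this section $\varphi$ is a genuine automorphic form on $\wt{G}(\A)$.

\subsection{The function $f$}
Let $H\simeq\SL_2$ be the subgroup of $G$ generated by $U_{\pm\beta}$, so that $U_H=U_\beta$. Put $Z=U_{3\alpha+\beta}U_\gamma$. The quotient $V/Z$ is a three-dimensional Heisenberg group with center $U_{2\alpha+\beta}$. The group $H$ fixes this center, and it acts by its standard representation on
$$V/[V,V]=U_\alpha\times U_{\alpha+\beta}.$$

Let $\omega$ be the Weil representation of $(V/Z)(\A)\rtimes\Mp_2(\A)$ with central character $\psi$ (cf. \cite{Wei}), in its Schr\"odinger model on the Schwartz space $\mca{S}(\A)$. We recall the properties that we need. Put $V'=U_{\alpha+\beta}U_{2\alpha+\beta}Z$, so that $N=U_\beta V'$. Let $\psi_N$ be the character of $[N]$ given by $\psi$ on $U_{2\alpha+\beta}$ and trivial on the other root subgroups of $N$. Then
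\begin{align}
(\omega(e_\alpha(r))\Phi)(0)&=\Phi(r) &&\text{ for } r\in\A, \notag\\
(\omega(u)\Phi)(0)&=\psi_N(u)\,\Phi(0) &&\text{ for } u\in N(\A), \label{E:Weil}\\
(\omega(\wt{h}_\beta(a))\Phi)(r)&=a^{1/2}\,\Phi(ar) &&\text{ for } a>0. \notag
\end{align}
Let $\theta_\Phi(vh)=\sum_{r\in F}(\omega(vh)\Phi)(r)$ be the theta series. For $g\in\wt{G}(\A)$ and $\Phi\in\mca{S}(\A)$, define
$$f(h)=f_{g,\Phi}(h)=\int_{[V]}\varphi(vhg)\,\overline{\theta_\Phi(vh)}\,dv .$$
Here $h$ lies in the fiber product over $H(\A)$ of $\Mp_2(\A)$ and the preimage of $H(\A)$ in $\wt{G}(\A)$. The function $f$ is smooth, of moderate growth, and left invariant under $H(F)$.

\begin{lm} \label{L:degree}
The function $f$ is a genuine function on the $n^*$-fold cover of $\SL_2(\A)$, with $n^*$ as in (\ref{E:nstar}).
\end{lm}
\begin{proof}
A topological central extension of $\SL_2(F_v)$ is determined by its Steinberg symbol \cite{Mo}. As $Q(\beta^\vee)=1$, the extension on which $f$ is genuine has symbol $\iota((x,y)_n)\cdot(x,y)_2$.

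Put $l=\mathrm{lcm}(2,n)$. Then $\mu_l\subset F$, and this symbol is the value at $(x,y)_l$ of the character $\zeta\mapsto\iota(\zeta^{l/n})\,\zeta^{l/2}$ of $\mu_l$. The order of the character is $l/\gcd(l,\,l/n+l/2)$, which equals $n^*$. The symbol is therefore the image of $(x,y)_{n^*}$ under an embedding of $\mu_{n^*}$ in $\C^\times$.
\end{proof}

Note that $n^*\ge3$, since $n\ge4$.

\subsection{The constant term of $f$}
Consider the Fourier coefficients
$$\mca{F}(g)=\int_{[N]}\varphi(ug)\,\psi_N^{-1}(u)\,du,\qquad
\mca{W}(g)=\int_{[V]}\varphi(vg)\,\psi^{-1}(v_\alpha)\,dv .$$
The function $\mca{W}$ is left invariant under $U_\beta(F)$, and its Fourier expansion along $U_\beta$ is
\begin{equation} \label{E:expW}
\mca{W}=W_0+\sum_{m\in F^\times}W_m .
\end{equation}

\begin{lm} \label{L:unfold}
One has
$$f_{U_H}(h)=\int_\A\mca{F}(e_\alpha(r)hg)\,\overline{(\omega(h)\Phi)(r)}\,dr .$$
\end{lm}
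\begin{proof}
By (\ref{E:Weil}), $\theta_\Phi(vh)$ is the sum of $(\omega(v_1vh)\Phi)(0)$ over $v_1\in V'(F)\backslash V(F)$. Unfolding gives
$$f(h)=\int_{V'(F)\backslash V(\A)}\varphi(vhg)\,\overline{(\omega(vh)\Phi)(0)}\,dv .$$
This converges absolutely, because $\varphi$ has moderate growth and $\Phi$ is a Schwartz function.

Replace $h$ by $uh$ with $u\in U_\beta(\A)$. Conjugation by $u$ preserves $V(\A)$, and it fixes $V'$ modulo $Z$. We first integrate over $[V']$, and then make the change of variable $v\mapsto uvu^{-1}$ in $V'(\A)\backslash V(\A)$. Using (\ref{E:Weil}), we get
$$f(uh)=\int_\A\Big(\int_{[V']}\varphi(v'u\,e_\alpha(r)hg)\,\psi_N^{-1}(v')\,dv'\Big)\,\overline{(\omega(h)\Phi)(r)}\,dr .$$
Integration over $u\in[U_\beta]$ gives the formula.
\end{proof}

The Weyl element $s_\beta s_\alpha$ acts on the roots of $N$ as follows:
$$\beta\mapsto\gamma,\quad \alpha+\beta\mapsto2\alpha+\beta,\quad 2\alpha+\beta\mapsto\alpha,\quad 3\alpha+\beta\mapsto-\beta,\quad \gamma\mapsto3\alpha+\beta .$$
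Choose a representative $w\in G(F)$ with $w\,e_{2\alpha+\beta}(r)\,w^{-1}=e_\alpha(r)$. The splitting over $G(F_\infty)$ is unique, so $w\,\wt{h}_\beta(a)\,w^{-1}=\wt{h}_\gamma(a)$ for $a>0$.

The next lemma is an instance of root exchange (cf. \cite[\S 7.1]{GRS2}). We include the short proof.

\begin{lm} \label{L:exchange}
For every $g\in\wt{G}(\A)$ one has
$$\mca{F}(g)=\int_\A\mca{W}(e_{-\beta}(y)wg)\,dy,$$
and the integral converges absolutely. If $\mca{F}=0$, then $\mca{W}=0$.
\end{lm}
\begin{proof}
Put $C=U_\alpha[V,V]$. Then $wNw^{-1}=C\,U_{-\beta}$, and conjugating by $w$ gives
$$\mca{F}(g)=\int_{F\backslash\A}\varphi^C(e_{-\beta}(y)wg)\,dy,\quad\text{ where }\ \varphi^C(g)=\int_{[C]}\varphi(cg)\,\psi^{-1}(c_\alpha)\,dc .$$
Expand $\varphi^C$ in a Fourier series along $V/C\simeq U_{\alpha+\beta}$. Its terms are the coefficients of $\varphi$ for the characters of $[V]$ which restrict to $\psi$ on $U_\alpha$.

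In $V/[V,V]$, conjugation by $e_{-\beta}(y)$ fixes $U_\alpha$ and sends $e_{\alpha+\beta}(x)$ to $e_{\alpha+\beta}(x)e_\alpha(\pm xy)$. Hence $U_{-\beta}(F)$ permutes these characters simply transitively, and
$$\varphi^C(g)=\sum_{y\in F}\mca{W}(e_{-\beta}(y)g).$$
As $\varphi$ is smooth, the series converges absolutely and locally uniformly in $g$. This proves the formula.

The same commutation relation gives $\mca{W}(e_{-\beta}(y)e_{\alpha+\beta}(x)g)=\psi(\pm xy)\,\mca{W}(e_{-\beta}(y)g)$. Thus $x\mapsto\mca{F}(w^{-1}e_{\alpha+\beta}(x)g)$ is, up to a sign in $x$, the Fourier transform of the continuous integrable function $y\mapsto\mca{W}(e_{-\beta}(y)g)$. If $\mca{F}=0$, this function vanishes, and $\mca{W}(g)=0$.
\end{proof}

We summarize what these lemmas give for a form without Whittaker coefficients.

\begin{prop} \label{P:FJ}
Suppose that $\varphi_P\neq0$.
\begin{enumerate}
\item[(i)] There exist $g$ and $\Phi$ such that $f_{U_H}\ne0$.
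\item[(ii)] If $W_1=0$, then for all $g$ and $\Phi$ there is a finite expansion
$$f_{U_H}(\wt{h}_\beta(a)h)=\sum_{\nu\in\Exp(\varphi)}\sum_{k\ge0}a^{3/2-\nu}(\log a)^k f_{\nu,k}(h),\qquad a>0.$$
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{L:W0}, $W_0\ne0$. Since $W_0$ is a Fourier coefficient of $\mca{W}$, we have $\mca{W}\ne0$. By Lemma \ref{L:exchange}, $\mca{F}(g)\ne0$ for some $g$. Lemma \ref{L:unfold} then shows that $f_{U_H}(1)\ne0$ for a suitable $\Phi$. This proves (i).

Now suppose that $W_1=0$. Then $W_m=0$ for all $m\ne0$, and $\mca{W}=W_0$ by (\ref{E:expW}). From $\angb{\alpha}{\beta^\vee}=-1$ and $\angb{\beta}{\gamma^\vee}=1$ we get
$$e_\alpha(r)\,\wt{h}_\beta(a)=\wt{h}_\beta(a)\,e_\alpha(ar),\qquad e_{-\beta}(y)\,\wt{h}_\gamma(a)=\wt{h}_\gamma(a)\,e_{-\beta}(ay).$$
We insert these relations in Lemmas \ref{L:unfold} and \ref{L:exchange}. The Weil representation contributes a factor $a^{1/2}$, and each of the two changes of variable contributes $a^{-1}$. Therefore
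\begin{equation} \label{E:key}
f_{U_H}(\wt{h}_\beta(a)h)=a^{-3/2}\int_\A\Big(\int_\A W_0\big(\wt{h}_\gamma(a)\,e_{-\beta}(y)\,w\,e_\alpha(r)\,hg\big)\,dy\Big)\,\overline{(\omega(h)\Phi)(r)}\,dr .
\end{equation}

Let $\mca{E}$ be the finite-dimensional space spanned by the functions $a^{3-\nu}(\log a)^k$ which occur in (\ref{E:exp}). The element $\wt{h}_\gamma(a)$ commutes with $U_\alpha(\A)$. By (\ref{E:W0}), the function $a\mapsto W_0(\wt{h}_\gamma(a)g')$ therefore lies in $\mca{E}$ for every $g'$.

The coordinates of an element of $\mca{E}$ are fixed linear combinations of its values at finitely many points. Hence $\mca{E}$ is closed under integrals which converge for each $a$. So the double integral in (\ref{E:key}) lies in $\mca{E}$ as a function of $a$, which proves (ii).
\end{proof}

\section{The genericity theorems}

\subsection{Proof of Theorem \ref{T:MT3}}
Suppose that $W_1=0$, and choose $f$ with $f_{U_H}\ne0$ by Proposition \ref{P:FJ} (i). By Lemma \ref{L:degree}, $f$ is a genuine function on the $n^*$-fold cover of $\SL_2(\A)$. By Proposition \ref{P:FJ} (ii), its constant term has an expansion as in Proposition \ref{P:SL2}, with
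$$s=\tfrac12-\nu,\qquad \nu\in\Exp(\varphi).$$
The hypothesis on $\Exp(\varphi)$ says exactly that $1/n^*<\re(s)<1/2$. Proposition \ref{P:SL2} with $d=n^*$ gives $f_{U_H}=0$, a contradiction. \qed

\subsection{The degrees}
It remains to compare $\nu_0$ with $1/2-1/n^*$. By (\ref{E:nstar}) and (\ref{E:nu0}), the number $2n(\nu_0+1/n^*)$ is given by the following table.
$$\begin{array}{c|ccc}
 & n\text{ odd} & n\equiv0\bmod4 & n\equiv2\bmod4\\ \hline
3\nmid n & 7&8&10\\
3\mid n& 11&12&14
\end{array}$$
The inequality $\nu_0\le1/2-1/n^*$ holds if and only if $n$ is at least the corresponding entry. We conclude:

\begin{lm} \label{L:deg}
One has $\nu_0\le 1/2-1/n^*$ if and only if $n\ge7$ and $n\ne9$. Equality holds if and only if $n\in\set{7,8,10,12}$.
\end{lm}

\begin{proof}[Proof of Theorem \ref{T:MT2}]
Choose $\varphi\in\pi$ with $\varphi_P\ne0$, and let $\nu\in\Exp(\varphi)$. By Proposition \ref{P:bound} and Lemma \ref{L:deg},
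$$0<\re(\nu)\le\nu_0\le\frac12-\frac1{n^*}.$$
If $n\notin\set{7,8,10,12}$, the last inequality is strict. Otherwise the middle one is strict, by the assumption on $\pi$ and the second part of Proposition \ref{P:bound}. In both cases Theorem \ref{T:MT3} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:MT1}]
We use the following result of Gao \cite[Theorem 1.1 and \S 7]{Ga1}. At a finite place $v\nmid n$, the unramified theta representation of the $n$-fold cover of $\TG_2$ has a nonzero Whittaker functional if and only if $n\ge7$ and $n\ne9$. (The choice of generic character is immaterial, as $G$ is adjoint.)

A globally generic representation is generic at every place. Hence $\Theta$ is not globally generic for $n=4,5,6,9$. For $n=11$ and $n\ge13$, it is globally generic by \S\ref{S:Theta} and Theorem \ref{T:MT2}.
\end{proof}

\subsection{The small degrees}

\begin{rmk}
For $\Theta$, the exponent in the proof of Theorem \ref{T:MT3} is $s=1/2-\nu_0$. For $n=4,5,6,9$ it equals $-1/4$, $-1/10$, $-1/3$ and $-1/18$ respectively. In each case $s=-1/n^*$, which is the exponent of the theta representation of the $n^*$-fold cover of $\SL_2$. So in the four degrees where $\Theta$ is not locally generic, the exponent given by Proposition \ref{P:FJ} is one that does occur alone in the constant term of an automorphic form.
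\end{rmk}

\begin{rmk} \label{R:four}
For $n=7,8,10,12$ one has $1/2-\nu_0=1/n^*$, which lies on the boundary of the strip in Proposition \ref{P:SL2}. At $\lambda=-1/n^*$, the factors $L_v(1+x,\eta)/L_v(x,\eta)$ in the proof of Lemma \ref{L:hol} can have poles at the finite places in $S$. The two sums in (\ref{E:MS}) may then have poles which cancel, and we obtain no contradiction. We expect $\Theta$ to be globally generic in these four degrees too, but we have not proved it.
\end{rmk}

\end{document}
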